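\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\oP}{\overline P}
\newcommand{\tM}{\widetilde M}
\newcommand{\var}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}
\parskip=6pt
\title{Rigidity of adapted involutive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed Riemannian manifolds whose entire space of geodesics carries an adapted involutive structure of minimal rank. In nonpositive curvature they are precisely the locally symmetric spaces. The simply connected ones are rationally elliptic, and an orientable 3-manifold admits such a metric if and only if it is geometric. The proofs rest on a sharp inequality between the radius of the structure and the entropy of the geodesic flow modulo local isometries.
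\end{abstract}

\section{Introduction}

Suppose the space of all geodesics of a Riemannian manifold carries a structure compatible with complex reparametrizations. What does this imply for the manifold? For complex structures the question has been studied since they were discovered. Here we take it up for involutive structures.

Let $M$ be a complete, connected, smooth Riemannian manifold of dimension $m\ge2$. Its geodesics $x:\bR\to M$ form a manifold $N\approx TM\approx T^*M$, in which $M$ sits as the set of constant geodesics. For $0<R\le\infty$ let $N^R\subset N$ consist of the geodesics of speed $<R$. With $\zeta=a+ib\in\bC$ we associate the map
\[
A_\zeta:N\to N,\qquad (A_\zeta x)(t)=x(a+bt).
\]
A complex structure on $N^R$ is adapted if the maps $\zeta\mapsto A_\zeta x$ are holomorphic. Such structures are due to Guillemin--Stenzel and Lempert--Sz\H{o}ke, and exist for small $R$ when $M$ is closed and (real) analytic \cite{GS, LSz1, Sz1}. They are K\"ahler, and this positivity is the source of the known obstructions to taking $R$ large. Thus the sectional curvatures must be $\ge-\pi^2/(4R^2)$ \cite{LSz1}; and if $R=\infty$ and $M$ is closed and simply connected, then $M$ is rationally elliptic by a theorem of Chen \cite{C}. For recent work on the complex geometry of the case $R=\infty$ see \cite{So}.

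Sz\H{o}ke found that the adapted complex structure of any symmetric space, even a negatively curved one, continues to all of $N$ as an involutive structure, that is, as a smooth subbundle of $\bC TN$ whose sections are closed under Lie bracket \cite{Sz2}. Lempert then developed a general theory of adapted involutive structures \cite{L2}. We will use the following instance of his notion, under the name it has in \cite{LSz2}.

\begin{defn}
An adapted polarization of $N^R$ is an involutive structure $P\subset\bC TN^R$ of rank $m$ such that for every $x\in N$ the map $\zeta\mapsto A_\zeta x$ sends $\partial/\partial\zeta$ into $P$, whenever $\im\zeta>0$ and $A_\zeta x\in N^R$.
\end{defn}

Some condition on the rank is needed to exclude $P=\bC TN^R$, and $m$ is the least rank possible. By \cite[Theorem 7.5]{L2} an adapted polarization is unique. As to existence, positivity is no longer available, and to our knowledge no obstruction has been found apart from the analyticity of the metric.

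Our main results show that for closed $M$ existence is very restrictive. If $M$ has nonpositive curvature, then $N$ has an adapted polarization only if $M$ is locally symmetric (Theorem 6.1). This is a converse to Sz\H{o}ke's theorem. The same conclusion holds for arbitrary metrics on a large class of aspherical manifolds, while Chen's theorem extends from complex structures to polarizations (Theorem 6.2). If the curvature is $\le-1$, an adapted polarization of $N^{\pi/2}$ already forces local symmetry, and $\pi/2$ is the exact threshold (Theorem 6.3). Finally, a closed orientable 3-manifold has a metric for which $N$ has an adapted polarization if and only if it is modeled on one of Thurston's eight geometries (Theorem 6.4).

All the obstructions come from one inequality, Theorem 5.1. Let $Q$ be the space of unit tangent vectors modulo local isometries. If $N^R$ has an adapted polarization, then the topological entropy of the geodesic flow on $Q$ satisfies
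\[
h(Q)\le\frac{\pi(m-1)}{2R}.
\]
The constant is optimal in every dimension.

Section 2 constructs examples. In Section 3 we show that curvature invariants continue meromorphically along geodesics. This builds on the matrix of Jacobi fields of \cite{LSz1} and on the complex time point of view of Hall and Kirwin \cite{HK}. In Section 4 we approximate the invariants, for times $|t|\le T$, by rational functions of the initial condition of degree about $e^{\pi T/(2R)}$, and count trajectories by counting sign patterns. The tools are the conformal change of time of Poincar\'e and Sundman, a least squares variant of Pad\'e approximation, and a theorem of Warren. That degrees control entropy is an idea of Gromov and Yomdin \cite{Gr, Y}. Related conflicts between hyperbolic dynamics and continuation in complex time appear in the counterexample of Coeur\'e and Loeb to Serre's problem, as quantified by Zaffran \cite{CL, Z}, and in Fiedler's study of homoclinic orbits \cite{F}. Section 5 proves the inequality, and Section 6 draws the consequences.

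\section{Existence}

We start with a Hamiltonian version of the construction in \cite[Theorem 3.4, Proposition 4.3]{L2}. Suppose $M$ is a maximally real, analytic submanifold of a complex manifold $X$. Then $T^*M$ is maximally real in the holomorphic cotangent bundle $T^*X$. Suppose also that the energy $H=|p|^2/2$ extends from $T^*M$ to a holomorphic function on $T^*X$, which is a quadratic form on each fiber. These forms may be degenerate.

\begin{prop}
If every unit speed trajectory of $H$ in $T^*M$ extends to a holomorphic map $\{|\im t|<R\}\to T^*X$, then $N^R$ has an adapted polarization.
\end{prop}

\begin{proof}
By homogeneity, a trajectory of speed $s<R$ extends to the strip $|\im t|<R/s$, which contains $i$. Hence the time $i$ map of the holomorphic Hamiltonian flow is a local biholomorphism on a neighborhood of $N^R\subset T^*X$. Followed by the projection to $X$ it becomes a holomorphic submersion. Its restriction to $N^R$ is $\psi(x)=\tilde x(i)$, where $\tilde x$ is the continuation of $x$.

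If $z_1,\dots,z_m$ are local holomorphic coordinates on $X$, the forms $d(z_k\circ\psi)$ are linearly independent over $\bC$, because $N^R$ is maximally real. Their common kernel is an involutive bundle of rank $m$, which we take for $\oP$. As $\psi(A_\zeta x)=\tilde x(\zeta)$ is holomorphic in $\zeta$, the image of $\partial/\partial\bar\zeta$ is in $\oP$.
\end{proof}

Isometries of $M$ commute with the $A_\zeta$, and so by uniqueness they preserve $P$. It follows that adapted polarizations pass both up and down along Riemannian coverings. In particular, by \cite{Sz2} $N$ has an adapted polarization whenever $M$ is locally symmetric. This covers five of the eight three dimensional geometries. The next two examples cover the rest.

\begin{example}
For Nil take $X=\bC^3$ and $2H=p_x^2+(p_y+xp_z)^2+p_z^2$. The momenta $p_y,p_z$ are constant and the remaining equations are linear, so the trajectories are entire.

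Next let $M$ be $\mathrm{SL}_2(\bR)$ or $\mathrm{SU}(2)$, with a left invariant metric that is also right invariant under a circle subgroup, and let $X=\mathrm{SL}_2(\bC)$. In the left trivialization the component of the momentum along the circle is constant, and the other two components solve a linear system with constant coefficients. A geodesic therefore solves $\dot x=xu$ with an entire, trace free matrix function $u(t)$, and the trajectories are again entire.

In all these cases, and so also for the universal cover of $\mathrm{SL}_2(\bR)$, $N$ has an adapted polarization. Some of the metrics on $\mathrm{SU}(2)$ have planes of negative curvature, and then $N$ has no adapted complex structure.
\end{example}

\begin{example}
The metric of Sol is $e^{-2z}dx^2+e^{2z}dy^2+dz^2$. With $w=e^z$,
\[
2H=w^2(p_x^2+p_w^2)+w^{-2}p_y^2
\]
is holomorphic over $X_0=\{(x,y,w)\in\bC^3:w\ne0\}$. We have to enlarge $X_0$. Let $Z$ be $\bP_1\times\bP_1$ minus the diagonal, and embed the $(x,w)$ space in $Z$ by $\alpha=x+iw$, $\beta=x-iw$. Then
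\[
(dx^2+dw^2)/w^2=-4\,d\alpha\,d\beta/(\alpha-\beta)^2
\]
is a nondegenerate holomorphic metric on $Z$. The function $1/w=2i/(\alpha-\beta)$ is holomorphic on $Z$ and vanishes exactly at the new points. Hence $H$ extends over $X_1=Z\times\bC\supset X_0$. The symmetry $(x,y,w)\mapsto(y,x,1/w)$ gives a second enlargement $X_2\supset X_0$, on whose new points $w=0$. Glue $X_1$ and $X_2$ along $X_0$. The resulting $X$ is Hausdorff, as $X_1,X_2$ are preimages of open sets under $w:X\to\bP_1$.

Along a unit speed trajectory $p_x,p_y$ are constant, and
\[
\dot w^2=w^2-p_x^2w^4-p_y^2,\qquad \dot x=p_xw^2,\qquad\dot y=p_yw^{-2}.
\]
Thus $w$ is an elliptic or elementary function, meromorphic on $\bC$. At a pole $t_0$ the function $u=1/w$ vanishes, and it satisfies $\ddot u=u-2p_y^2u^3$ and $\dot u(t_0)^2=-p_x^2$. By uniqueness for this equation $p_x\neq0$ and $u$ is odd in $t-t_0$. Therefore $w^2$ has no residue, and up to holomorphic terms
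\[
x=\frac1{p_x(t-t_0)},\qquad iw=\pm\frac1{p_x(t-t_0)}.
\]
So exactly one of $\alpha,\beta$ has a pole at $t_0$, and the curve continues holomorphically into $X_1$. So does the momentum: $p_y$ is constant, and the component along $Z$ is dual to the velocity with respect to the metric of $Z$. Zeros of $w$ are treated by symmetry. Thus the trajectories are entire curves in $T^*X$, and $N$ has an adapted polarization.
\end{example}

The last example will show that our constants are sharp.

\begin{example}
Let $(M,g_0)=\Gamma\backslash\bH^m$ be a closed hyperbolic manifold, with $\bH^m$ the future sheet of the hyperboloid $\langle z,z\rangle=-1$ in Minkowski space. Put
\[
\widetilde X=\{z\in\bC^{m+1}:\langle z,z\rangle=-1,\ \re z\text{ is future timelike}\},\qquad X=\Gamma\backslash\widetilde X.
\]
Normalizing $\re z$ gives an equivariant map $\widetilde X\to\bH^m$, so $\Gamma$ acts freely and properly. The metric extends to a nondegenerate holomorphic metric on $X$, and unit speed geodesics $z\cosh t+v\sinh t$ stay in $\widetilde X$ for $|\im t|<\pi/2$. Fix $o\in\bH^m$. Since $|\langle z,\gamma o\rangle|\ge|\langle\re z,\gamma o\rangle|$, for large $k$ the series
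\[
u(z)=\sum_{\gamma\in\Gamma}\langle z,\gamma o\rangle^{-2k}
\]
defines a holomorphic function on $X$, real on $M$. It is not constant if $k$ is large enough, for $u(o)\ge1$, while $u\to0$ on $\bH^m\setminus\Gamma o$ as $k\to\infty$.

The energy of $g_\var=(1+\var u)^{-1}g_0$ is holomorphic on $T^*X$. Fix $r<\pi/2$. By compactness and continuous dependence, for small $\var>0$ all unit speed trajectories extend to $|\re t|\le1$, $|\im t|\le r$, and hence to the whole strip. So $N^r$ has a polarization adapted to $g_\var$. But $g_\var$ is not locally symmetric. Otherwise its curvature, being close to $-1$, would be constant; and by the maximum principle conformal metrics of constant negative curvature on $M$ are proportional.
\end{example}

\section{Curvature in complex time}

In this section $M$ is closed and $P$ is an adapted polarization of $N^R$. We write $\Phi_t=A_{t+i}$ for the geodesic flow and $SM\subset N$ for the unit tangent bundle. Note that $\zeta\mapsto A_\zeta x$ sends $\partial/\partial\zeta$ into $P$ also when $\im\zeta\le0$. For $\im\zeta<0$ this is seen by reversing $x$, and for real $\zeta$ it follows by continuity.

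\begin{lem}
Along $M$ we have $\oP\oplus\bC TM=\bC TN$. The metric of $M$ is analytic in a suitable analytic structure.
\end{lem}

\begin{proof}
We compute as in the proof of \cite[Theorem 7.5]{L2}. For $u\in M$ the space $\bC T_uN$ consists of the affine maps $\bR\to\bC T_uM$, and $\bC T_uM$ of the constant ones. If $x(0)=u$, then at $\zeta=0$ the derivative $\partial A_\zeta x/\partial\zeta$ is the map $t\mapsto(1-it)\dot x(0)/2$. As the rank of $P$ is $m$, it follows that $P_u=\{(1-it)v:v\in\bC T_uM\}$. This proves the first claim. It also shows that $P\cap\oP=(0)$ near $M$, so that $P$ is an adapted complex structure on some $N^\var$. By \cite{L1}, the existence of such a structure implies that the metric is analytic.
\end{proof}

By an {\sl invariant} we mean a function $F$ on $TM$ such that $F(v)$ is a fixed complete contraction of a tensor
\[
v\otimes\dots\otimes v\otimes\nabla^{j_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{j_k}\mathrm{Rm},
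\]
Rm being the curvature tensor. Invariants are analytic.

\begin{prop}
Let $F$ be an invariant and $0<r<R$. There is a constant $C$ with the following property. For every $y\in SM$ the function $F_y(t)=F(\Phi_ty)$ extends meromorphically to a neighborhood of the strip $|\im t|\le r$, and there are $t_1,\dots,t_l\in\bC$, $l\le C$, not necessarily distinct, such that
\begin{equation}
|F_y(t)|\prod_{\mu=1}^l\min(1,|t-t_\mu|)\le C\qquad\text{for }|\re t|\le1,\ |\im t|\le r.
\end{equation}
\end{prop}

Fix $r<r_1<R$ and let $\Sigma=\{|\im\zeta|<r_1\}$. Let $U\subset N\approx T^*M$ be a neighborhood of a point of $SM$, on which the speed is $<R/r_1$ and standard cotangent coordinates $(q,p)$ are defined. Put
\[
V(\zeta,x)=\{\xi\in\bC T_xN:A_{\zeta*}\xi\in\oP\},\qquad(\zeta,x)\in\Sigma\times U.
\]

\begin{lem}
The spaces $V(\zeta,x)$ have dimension $m$, and depend smoothly on $(\zeta,x)$ and holomorphically on $\zeta$. For real $t$, $V(t,x)$ is the kernel of the differential of $A_t:x\mapsto x(t)\in M$.
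\end{lem}

\begin{proof}
The map $\bC T_xN\to\bC TN/\oP$ induced by $A_{\zeta*}$ is onto a fiber. For nonreal $\zeta$ this is so because $A_\zeta$ is a diffeomorphism. For real $\zeta$ it follows from Lemma 3.1, as does the description of $V(t,x)$, because $A_\zeta$ is a submersion onto $M$. Hence $V$ is a smooth bundle of rank $m$. Likewise, the preimage $\mathcal V$ of $\oP$ under the differential of $(\zeta,x)\mapsto A_\zeta x$ is a subbundle of $\bC T(\Sigma\times U)$. It is involutive by \cite[Lemma 3.1]{L2}, and contains $\partial/\partial\bar\zeta$.

Locally $V$ has a frame $e_j+\sum_kc_{kj}e'_k$, where $e_1,\dots,e_m,e'_1,\dots,e'_m$ is a frame of $\bC TU$ independent of $\zeta$. The brackets of these sections with $\partial/\partial\bar\zeta$ are $\sum_k(\partial c_{kj}/\partial\bar\zeta)e'_k$. They are in $\mathcal V$ and tangent to $U$, hence in $V$, and so must vanish.
\end{proof}

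\begin{proof}[Proof of Proposition 3.2]
Call a family of meromorphic functions on $\Sigma$, parametrized by $x\in U$, {\sl regular} if near each point of $\Sigma\times U$ it can be written $G/D$, where $G,D$ are smooth, holomorphic in $\zeta$, and each $D(\cdot,x)$ has isolated zeros. Regular families form a ring that is closed under differentiation in $\zeta,q,p$. If no member of a regular family is identically zero, then the reciprocal family is regular. We will show that $F(\Phi_tx)$ continues to a regular family.

Since $V(0,x)$ is spanned by the $\partial/\partial p_j$, Lemma 3.3 implies that for fixed $x$, and $\zeta$ outside a discrete set, $V(\zeta,x)$ has a basis of the form
\[
\frac{\partial}{\partial p_j}-\sum_kf_{kj}(\zeta,x)\frac{\partial}{\partial q_k},\qquad j=1,\dots,m.
\]
Expressing this basis through the frames in the proof of the lemma, we see by Cramer's rule that the entries of $f=(f_{kj})$ are regular.

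For real $t$ consider the Jacobi fields $\xi_k(t)=A_{t*}\partial/\partial q_k$ and $\eta_j(t)=A_{t*}\partial/\partial p_j$ along $x$. When $t$ is small, the $\xi_k(t)$ are independent and $\eta_j=\sum_kf_{kj}\xi_k$. Wronskians of Jacobi fields are constant and represent the symplectic form $\sum dq_j\wedge dp_j$. So, with primes denoting covariant derivatives,
\[
\langle\xi_l,\xi_k'\rangle-\langle\xi_l',\xi_k\rangle=0,\qquad
\langle\xi_l,\eta_j'\rangle-\langle\xi_l',\eta_j\rangle=\delta_{lj}.
\]
Substituting for $\eta_j$ we obtain $\sum_k\langle\xi_l,\xi_k\rangle\,\partial f_{kj}/\partial t=\delta_{lj}$, an identity that goes back to \cite{LSz1}.

This means the following. For small $t$ the restriction of $A_t$ to the slice $p=\text{const}$ through $x$ is a local diffeomorphism, and so turns $q$ into local coordinates on $M$ near $x(t)$. In these coordinates the matrix of the metric is $\gamma=(\partial f/\partial t)^{-1}$. Since $\det\partial f/\partial t\ne0$ at $t=0$, the entries of $\gamma$ are regular. Next, write the generator of the geodesic flow as $\sum a_k\partial/\partial q_k+\sum b_j\partial/\partial p_j$. Its image under $A_{t*}$ is $\dot x(t)$, whose components are therefore $w_k=a_k+\sum_jf_{kj}b_j$. These are regular, too. Now $F(\Phi_tx)$ is a universal polynomial in the entries of $w,\gamma^{-1},\gamma$, and of the $q$-derivatives of $\gamma$. So it agrees with a regular family for small real $t$, and by analyticity for all real $t$.

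It remains to prove (3.1). Write the family as $G/D$ near $(\zeta_0,x_0)$. Take a closed disc about $\zeta_0$, of diameter $<1$, on whose boundary $D(\cdot,x_0)\ne0$. For $x$ close to $x_0$ the number of zeros $t_\mu$ of $D(\cdot,x)$ in the disc is constant, and $G/D$ is uniformly bounded on the boundary. By the maximum principle $(G/D)\prod(t-t_\mu)$ is uniformly bounded in the disc. Thus (3.1) holds locally in $(t,y)$. Since adding points $t_\mu$ can only decrease the left hand side, compactness completes the proof.
\end{proof}

\section{Counting trajectories}

The next lemma recovers a value of a meromorphic function from its Taylor coefficients. What matters is that the formula has low degree and does not involve the location of the poles. We write $\Delta$ for the closed unit disc, and $\|\ \|$ for the $L^2$ norm on $\partial\Delta$ with respect to normalized arc length.

\begin{lem}
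Let $\mathcal P$ be an $(L+1)$ dimensional real vector space of functions holomorphic near $\Delta$ and real on $(-1,1)$, with $1\in\mathcal P$. Let $s\in(-1,1)$ and $\nu\ge1$. There is a function $\Lambda:\bR^\nu\to\bR$, the quotient of two polynomials of degree $\le2L+1$ with positive denominator, that has the following property. Suppose $f$ is meromorphic near $\Delta$, finite and real on $(-1,1)$, and $c=(c_0,\dots,c_{\nu-1})$ are its first Taylor coefficients at $0$. If $p\in\mathcal P$, $p(s)=1$, and $pf$ is holomorphic near $\Delta$, then
\begin{equation}
|f(s)-\Lambda(c)|\le\big(\|p\|^2+\|pf\|^2\big)\frac{|s|^\nu}{1-|s|}.
\end{equation}
\end{lem}

\begin{proof}
For $c\in\bR^\nu$ and $q\in\mathcal P$ let $T_cq$ be the Taylor polynomial of degree $<\nu$ of $q(\tau)\sum c_l\tau^l$. The quadratic form $\|q\|^2+\|T_cq\|^2$ on $\mathcal P$ is positive definite, and its coefficients are polynomials in $c$ of degree $\le2$. Let $q_c$ minimize it on the affine hyperplane $q(s)=1$, and put $\Lambda(c)=(T_cq_c)(s)$. The minimizer solves an $L\times L$ linear system with positive definite matrix. By Cramer's rule its coordinates are quotients of polynomials of degree $\le2L$, with a common positive denominator. So $\Lambda$ is of the required form.

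Let $E=\|p\|^2+\|pf\|^2$. As $T_cp$ is a Taylor polynomial of $pf$, we have $\|T_cp\|\le\|pf\|$, whence $\|q_c\|^2+\|T_cq_c\|^2\le E$. The function
\[
G=q_c\cdot pf-p\cdot T_cq_c
\]
is holomorphic near $\Delta$ and vanishes to order $\ge\nu$ at $0$. By the Schwarz inequality its $L^1$ norm on $\partial\Delta$ is $\le E$. Since $G(s)=f(s)-\Lambda(c)$, Cauchy's formula for $G(\tau)/\tau^\nu$ gives (4.1).
\end{proof}

We also need Warren's theorem \cite[Theorem 3]{W}: given $J\ge k$ real polynomials of degree $\le d$ on $\bR^k$, at the points where none of them vanishes their signs form at most $(4edJ/k)^k$ different sequences.

\begin{thm}
Let $Y$ be a closed analytic manifold of dimension $n\ge2$, and $\Phi_t$ the flow of an analytic vector field on $Y$ without zeros. Let $\mathcal F$ be a finite set of analytic functions $Y\to\bR$, each of which satisfies the conclusion of Proposition 3.2 for all $y\in Y$, with a given $r>0$. For every $\var>0$ there is a $C$ such that the following holds for large integers $T$. If $E\subset Y$ and any two distinct $y,y'\in E$ satisfy
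\[
|F(\Phi_jy)-F(\Phi_jy')|\ge10\var\quad\text{for some }F\in\mathcal F\text{ and some integer }j,\ |j|\le T,
\]
then $\#E\le C\big(T^4e^{\pi T/(2r)}\big)^{n-1}$.
\end{thm}

\begin{proof}
We can assume $E$ is finite. Below, positive constants $c,C,C_1,\delta,\tau_0$ are independent of $T$, $E$, and $y$.

First we pass to a transversal. Through each point of $Y$ there is an analytic embedding $\sigma$ of the ball $\{|u|<2\}\subset\bR^{n-1}$, transverse to the flow, such that the functions $F(\Phi_t\sigma(u))$ have bounded holomorphic extensions to complex $|u|<2$ and small complex $t$. Choose $\theta>0$ so that $|F\circ\Phi_t-F|\le\var$ for real $|t|<\theta$ and $F\in\mathcal F$. Finitely many sets $\{\Phi_t\sigma(u):|t|<\theta,\ |u|<1\}$ cover $Y$. Hence it suffices to treat sets $E\subset\sigma(\{|u|<1\})$ for one $\sigma$, with $8\var$ in place of $10\var$.

Second, we clear poles. By compactness there is a $\delta\in(0,1)$ such that the $F_y$ are uniformly bounded for $|\im t|\le2\delta$. So, after increasing $C$, in (3.1) we can omit the $t_\mu$ with $|\im t_\mu|<\delta$. We can also omit those at distance $\ge1$ from the rectangle. Apply this to the points $\Phi_jy$, $|j|\le T$, translate the corresponding $t_\mu$ by $j$, and let $\Pi(t)$ be the product of $(t-t_\mu)(t-\bar t_\mu)$ over all the points so obtained. It is a real polynomial, depending on $F$ and $y$, of degree at most $L$, where $L\le CT$ is independent of $F$ and $y$. Furthermore
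\begin{equation}
\begin{gathered}
|\Pi|\ge\delta^L\quad\text{on }\bR,\\
|\Pi(t)|,\ |\Pi(t)F_y(t)|\le e^{CT\log T}\quad\text{for }|\re t|\le T+1,\ |\im t|\le r.
\end{gathered}
\end{equation}

Third, we change the time variable. Let
\[
\rho(\tau)=\frac{4r}\pi\operatorname{artanh}(\lambda\tau),\qquad\lambda=\tanh\frac{\pi(T+1)}{4r}.
\]
Then $\rho$ is holomorphic near $\Delta$ and maps $\Delta$ into the rectangle in (4.2). For $|j|\le T$ we have $j=\rho(s_j)$ with $s_j=\lambda^{-1}\tanh(\pi j/(4r))$, and
\begin{equation}
1-|s_j|\ge\lambda-\tanh\frac{\pi T}{4r}\ge ce^{-\pi T/(2r)}.
\end{equation}
Let $\nu=\lceil T^2e^{\pi T/(2r)}\rceil$, and let $\mathcal P$ consist of the real polynomials of degree $\le L$ composed with $\rho$. Denote by $\Lambda_j$ the function that Lemma 4.1 associates with $\mathcal P,s_j,\nu$.

For $F\in\mathcal F$ expand $F_{\sigma(u)}(\rho(\tau))=\sum_lc_l(u)\tau^l$. As $\lambda<1$, $\rho(\tau)$ is small for small $\tau$, uniformly in $T$. Thus the $c_l$ are holomorphic for complex $|u|<2$, and $|c_l|\le C\tau_0^{-l}$ there, with some $\tau_0\in(0,1)$. Let $\tilde c_l$ be the Taylor polynomial of $c_l$ of degree $C_1\nu$. If the integer $C_1$ is large enough, then for large $T$
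\[
\sum_{l<\nu}|\tilde c_l(u)-c_l(u)|\le C\nu\tau_0^{-\nu}2^{-C_1\nu}\le\var,\qquad|u|<1.
\]
With real $|u|<1$ and $y=\sigma(u)$ we apply Lemma 4.1 to
\[
f(\tau)=F_y(\rho(\tau))+\sum_{l<\nu}\big(\tilde c_l(u)-c_l(u)\big)\tau^l,\qquad p=\frac{\Pi\circ\rho}{\Pi(j)}.
\]
By (4.2) and (4.3) the right hand side of (4.1) is at most $\exp(CT\log T-cT^2)$, which is $\le\var$ for large $T$. Therefore $\Lambda_{F,j}(u)=\Lambda_j(\tilde c_0(u),\dots,\tilde c_{\nu-1}(u))$ satisfies
\[
|F(\Phi_j\sigma(u))-\Lambda_{F,j}(u)|\le2\var,\qquad|u|<1,\ |j|\le T.
\]
Here $\Lambda_{F,j}=G_{F,j}/D_{F,j}$, with polynomials $G_{F,j}$ and $D_{F,j}>0$ on $\bR^{n-1}$ of degree $\le CT\nu$.

Finally we count. At any two points of $\sigma^{-1}E$ the values of some $\Lambda_{F,j}$ differ by at least $4\var$, and all these values lie in a fixed interval. Choose an $\var$-dense subset $\Theta$ of this interval, $\#\Theta\le C$, that avoids the finitely many values in question. Then the polynomials $G_{F,j}-\vartheta D_{F,j}$, $\vartheta\in\Theta$, do not vanish on $\sigma^{-1}E$, and their signs distinguish its points. There are at most $CT$ of them. By Warren's theorem $\#E\le(CT^2\nu)^{n-1}$, as claimed.
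\end{proof}

\section{Entropy}

From now on $M=\Gamma\backslash\tM$ is closed, with $\tM$ its universal cover. Let $I=\Isom\tM$, a Lie group acting properly on $\tM$, and let $I_0$ be its identity component. The geodesic flow descends to the compact metrizable space
\[
Q=I\backslash S\tM,
\]
a quotient of $SM$. We write $h(Q)$ and $h(M)$ for the topological entropies of the flows on $Q$ and on $SM$.

\begin{thm}
If $N^R$ has an adapted polarization, then $h(Q)\le\pi(m-1)/(2R)$. In particular, $h(Q)=0$ if $R=\infty$.
\end{thm}

\begin{proof}
The invariants of Section 3 descend to continuous functions on $Q$. We claim that they separate points. Suppose all of them agree at $v,v'\in S\tM$. By Weyl's first fundamental theorem, complete contractions span the $\mathrm O(m)$ invariant polynomials of any finite system of tensors, and these polynomials separate orbits. So for each $k$ there is a linear isometry between the two tangent spaces that takes $v$ to $v'$ and matches $\nabla^j\mathrm{Rm}$ for $j\le k$. By compactness one isometry does so for all $k$. As $\tM$ is analytic, complete and simply connected, this isometry is the differential of an element of $I$ \cite[Ch.~VI, \S\S6, 7]{KN}. This proves the claim.

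Fix a metric on $Q$ and $\eta>0$. By compactness there are a finite set $\mathcal F$ of invariants and an $\var>0$ such that at any two points of $Q$ at distance $\ge\eta$ some $F\in\mathcal F$ differs by at least $10\var$. Consider a $(2T+1,\eta)$-separated set for the time one map on $Q$. Its image under the time $T$ map lifts to a set $E\subset SM$ as in Theorem 4.2. That theorem applies with $n=2m-1$ and any $r<R$, by Lemma 3.1 and Proposition 3.2. Hence
\[
\limsup_{T\to\infty}\frac{\log\#E}{2T+1}\le\frac{\pi(2m-2)}{4r}.
\]
It remains to let $\eta\to0$ and $r\to R$.
\end{proof}

To use the theorem we have to relate $h(Q)$ to more familiar quantities. Part (b) below adapts Manning's argument in \cite{M}.

\begin{prop}
(a) If $I$ is discrete or $\Gamma$ is finite, then $h(M)=h(Q)$.

(b) The group $I/I_0$ is finitely generated. If it has exponential growth, then $h(Q)>0$.
\end{prop}

\begin{proof}
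By Bowen \cite[Theorem 17]{B}, passing to a factor of a compact system lowers the entropy by at most the supremum of the entropies of the fibers. So the entropy does not change if the fibers are finite, or if they are the orbits of a compact group that commutes with the flow.

(a) If $I$ is discrete, then $\Gamma$ has finite index in it, and $SM\to Q$ has finite fibers. If $\Gamma$ is finite, then $I$ is compact, and we apply the above to $S\tM\to Q$ and to $S\tM\to SM$.

(b) Endow the orthonormal frame bundle $O\tM$ with an $I$ invariant metric for which the projection to $\tM$ does not increase distances. Since $I$ acts freely and properly on frames, $B=I\backslash O\tM$ is a closed manifold and $\widehat B=I_0\backslash O\tM\to B$ is a Riemannian covering. Parallel transport of a frame in the direction of its first vector defines flows on $\widehat B$ and $B$. They commute with $\mathrm O(m-1)$, and $B/\mathrm O(m-1)=Q$. Thus the flow on $B$ has entropy $h(Q)$.

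The orbit space $W=I_0\backslash\tM$ is a proper length space, on which $I/I_0$ acts isometrically, properly and cocompactly. By the \v Svarc--Milnor lemma $I/I_0$ is finitely generated and quasi-isometric to $W$. Suppose it has exponential growth, and fix $o\in\tM$. Then, with some $c>0$, for large $T$ there are at least $e^{cT}$ unit speed geodesic segments from $o$, of length $\le T$, whose endpoints have mutual distances $\ge3$ in $W$. Complete their initial vectors to frames.

Let $0<\var<1$ be less than the injectivity radius of $B$. Among our segments we can select at least $c'e^{cT}/T$, with $c'>0$ independent of $T$, whose frames have mutual distances $<\var$ and whose lengths lie in one interval $[T'-1,T']$, $T'\le T$. Any two of the corresponding trajectories in $\widehat B$ have distance $<\var$ at time $0$ and $\ge1$ at time $T'$. At some time in between their distance is exactly $\var$, and then so is the distance of their images in $B$. Hence we have found a $(T,\var)$-separated set in $B$, and $h(Q)\ge c$.
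\end{proof}

Let $\Gamma_0=\Gamma\cap I_0$. The orbits of $I_0$ in the compact space $\Gamma\backslash I$ are open, hence compact and finite in number. Therefore $\Gamma_0$ is a cocompact lattice in $I_0$, and $\Gamma/\Gamma_0$ has finite index in $I/I_0$. Theorem 5.1 and Proposition 5.2 now give:
\begin{equation}
\text{if $N$ has an adapted polarization, $I/I_0$ and $\Gamma/\Gamma_0$ grow subexponentially.}
\end{equation}

\section{Rigidity}

\begin{thm}
Let $M$ be a closed Riemannian manifold of nonpositive sectional curvature. Then $N$ has an adapted polarization if and only if $M$ is locally symmetric.
\end{thm}

\begin{proof}
Sufficiency is Sz\H{o}ke's theorem. For the converse we use a theorem of Eberlein \cite{E}: the universal cover of a closed manifold of nonpositive curvature is a Riemannian product $M_1\times M_2$, where $M_1$ is symmetric (possibly with a flat factor), $\Isom M_2$ is discrete, and either factor may be a point. No de Rham factor of $M_2$ is homogeneous, so $I=\Isom M_1\times\Isom M_2$ by the uniqueness of the de Rham decomposition. Thus $\Isom M_2$ acts cocompactly on $M_2$, and is a quotient of $I/I_0$. By (5.1) it is amenable. But an amenable discrete group can act properly and cocompactly by isometries on a Hadamard manifold only if the manifold is flat \cite{AB}. As $\Isom M_2$ is discrete, $M_2$ must be a point.
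\end{proof}

The next theorem makes no assumption on curvature.

\begin{thm}
Let $M$ be a closed Riemannian manifold such that $N$ has an adapted polarization.

(a) If $\pi_1(M)$ is finite, then $h(M)=0$, and $\tM$ is rationally elliptic: $\bigoplus_k\pi_k(\tM)\otimes\mathbb Q$ is finite dimensional.

(b) Suppose $M$ is aspherical, no finite cover of $M$ is diffeomorphic to a nontrivial product, and $\pi_1(M)$ has exponential growth and no nontrivial normal abelian subgroup. Then $M$ is locally symmetric.
\end{thm}

The hypotheses in (b) hold for every metric on a manifold that admits some metric of negative curvature. For instance, on a closed surface of negative Euler characteristic only the metrics of constant curvature have an adapted polarization on $N$. By Example 2.2, (a) applies to strictly more metrics than Chen's theorem.

\begin{proof}
(a) The entropy vanishes by Theorem 5.1 and Proposition 5.2(a). According to a theorem of Paternain, based on work of Gromov and Yomdin, if a closed manifold with finite fundamental group has a smooth metric of zero entropy, then its universal cover is rationally elliptic \cite[Theorem 3.2]{P}.

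(b) By (5.1) $\Gamma_0$ is nontrivial, so $I$ is not discrete. Farb and Weinberger \cite[Theorem 1.3]{FW} prove that a closed aspherical Riemannian manifold of dimension $>1$ is locally symmetric if no finite cover of it is smoothly a product, its fundamental group has no nontrivial normal abelian subgroup, and $I$ is not discrete.
\end{proof}

So far we have used only the case $R=\infty$ of Theorem 5.1. Its precise form shows that rigidity sets in at a finite radius.

\begin{thm}
Let $(M,g)$ be a closed Riemannian manifold. Assume that either

(a) its sectional curvatures are $\le-1$; or

(b) $M$ also carries a metric $g_0$ of curvature $-1$, and $\vol(g)\le\vol(g_0)$.

\noindent If $N^{\pi/2}$ has an adapted polarization, then $(M,g)$ is locally symmetric, and so the polarization extends to all of $N$. In neither case, and in no dimension, can $\pi/2$ be replaced by a smaller number.
\end{thm}

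\begin{proof}
Suppose $g$ is not locally symmetric. Then $I$ is discrete. In case (a) this follows from Eberlein's theorem, since $\tM$ is not a nontrivial product, and in case (b) from the theorem of Farb and Weinberger. Theorem 5.1 and Proposition 5.2(a) give $h(M)\le m-1$.

In case (a) we use the inequality of Osserman and Sarnak \cite{OS}. In negative curvature the entropy of the normalized Liouville measure $dv$, and so $h(M)$, is at least
\begin{equation}
\int_{SM}\operatorname{tr}\sqrt{-\mathrm{Rm}(\cdot,v)v}\;dv.
\end{equation}
The integrand is continuous and $\ge m-1$, so it must equal $m-1$. Thus the curvature is identically $-1$, a contradiction.

In case (b) we use the theorems of Katok for $m=2$ and of Besson, Courtois and Gallot for $m\ge3$ \cite{K, BCG}: $h(M)^m\vol(g)\ge(m-1)^m\vol(g_0)$, with equality only if $g$ has constant curvature. Here equality must hold, again a contradiction. So $g$ is locally symmetric, and the polarization extends by Sz\H{o}ke's theorem and uniqueness.

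For the last statement take the metrics $g_\var$ of Example 2.4, with $r$ close to $\pi/2$. After multiplying them by suitable constants that tend to $1$ as $\var\to0$, both (a) and (b) will hold. Such scaling changes neither $N$ nor the $A_\zeta$, and multiplies speeds by a factor that tends to $1$.
\end{proof}

The same metrics show that the constant in Theorem 5.1 is optimal. For $g_\var$ the group $I$ is discrete, so $h(Q)=h(M)\ge m-1-o(1)$ as $\var\to0$, by (6.1); and $R$ can be taken arbitrarily close to $\pi/2$.

Finally we turn to dimension three. A closed 3-manifold is called geometric if it has a metric locally isometric to one of
\[
S^3,\quad\bR^3,\quad\bH^3,\quad S^2\times\bR,\quad\bH^2\times\bR,\quad\widetilde{\mathrm{SL}}_2(\bR),\quad\mathrm{Nil},\quad\mathrm{Sol}.
\]

\begin{thm}
A closed orientable 3-manifold $M$ admits a metric for which $N$ has an adapted polarization if and only if it is geometric.
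\end{thm}

The proof uses the following facts about closed orientable 3-manifolds, some of which depend on Perelman's geometrization theorem.

\noindent(i) If $\Gamma$ is virtually solvable, then $M$ is geometric. Otherwise $\Gamma$ contains a nonabelian free group. See \cite{AFW}.

\noindent(ii) Locally homogeneous manifolds and Seifert fibered manifolds are geometric \cite[\S5]{Sc}.

\noindent(iii) If $M$ is aspherical and $\Gamma$ has an infinite cyclic normal subgroup, then $M$ is Seifert fibered \cite{CJ, G}.

\noindent(iv) If the fundamental group of a closed aspherical surface is normal and of infinite index in $\Gamma$, then the quotient is virtually cyclic \cite{HJ}.

\begin{proof}
Section 2 provides adapted polarizations for all eight geometries. Conversely, suppose $N$ has an adapted polarization. By (i) we can assume that $\Gamma$ is not virtually solvable and has exponential growth. By (5.1) $\Gamma_0$ is infinite.

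Let $K\subset I_0$ be a maximal compact subgroup. Then $I_0/K$ is diffeomorphic to $\bR^d$, $d\ge1$, and $\Gamma_0$ acts on it properly and cocompactly. So $\Gamma_0$ is finitely generated and has at most two ends. The same holds for $\Gamma$: this is clear if $\Gamma_0$ has finite index, while a finitely generated group with an infinite, finitely generated normal subgroup of infinite index has one end. Not being virtually cyclic, $\Gamma$ has one end. Hence $H_2(\tM)=H^1_c(\tM)=0$, $M$ is aspherical, and $\Gamma$ is torsion free. In particular, $\Gamma_0$ is the fundamental group of the closed aspherical $d$-manifold $\Gamma_0\backslash I_0/K$.

Stabilizers of points of $\tM$ are compact, so the orbits of $I_0$ have dimension $\ge d$. Thus $d\le3$. If $d=3$, then $\tM$ is homogeneous and (ii) applies. If $d=1$, then $\Gamma_0\approx\bZ$, and (iii) and (ii) apply.

If $d=2$, then $\Gamma_0$ has infinite index, as its cohomological dimension is less than that of $\Gamma$. By (iv) $\Gamma/\Gamma_0$ is virtually cyclic. Since $\Gamma$ is not virtually solvable, the surface $\Gamma_0\backslash I_0/K$ is not flat, and a suitable invariant metric makes $I_0/K$ a hyperbolic plane. The resulting homomorphism $I_0\to\mathrm{PSL}_2(\bR)$ is onto, its image being connected and not solvable. Its kernel is the largest compact normal subgroup of $I_0$, and so is preserved by all automorphisms. Conjugation therefore defines a homomorphism
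\[
\varphi:\Gamma\to\operatorname{Aut}\mathrm{PSL}_2(\bR)=\Isom\bH^2
\]
that maps $\Gamma_0$ isomorphically onto a cocompact lattice. Such a lattice has finite index in its normalizer, hence in $\varphi(\Gamma)$. It follows that $\operatorname{Ker}\varphi$ embeds in $\Gamma/\Gamma_0$ with finite index. Being infinite, virtually cyclic and torsion free, $\operatorname{Ker}\varphi$ is infinite cyclic. By (iii) and (ii) $M$ is geometric.
\end{proof}

\begin{thebibliography}{LSz2}
\bibitem[AB]{AB} S. Adams, W. Ballmann, Amenable isometry groups of Hadamard spaces, Math. Ann. 312 (1998), 183--195.
\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, 3-manifold groups, European Math. Soc., 2015.
\bibitem[BCG]{BCG} G. Besson, G. Courtois, S. Gallot, Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative, Geom. Funct. Anal. 5 (1995), 731--799.
\bibitem[B]{B} R. Bowen, Entropy for group endomorphisms and homogeneous spaces, Trans. Amer. Math. Soc. 153 (1971), 401--414.
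\bibitem[CJ]{CJ} A. Casson, D. Jungreis, Convergence groups and Seifert fibered 3-manifolds, Invent. Math. 118 (1994), 441--456.
\bibitem[C]{C} X. Chen, Riemannian manifolds with entire Grauert tube are rationally elliptic, Geom. Topol. 28 (2024), 1099--1112.
\bibitem[CL]{CL} G. Coeur\'e, J.-J. Loeb, A counterexample to the Serre problem with a bounded domain of $\bC^2$ as fiber, Ann. of Math. 122 (1985), 329--334.
\bibitem[E]{E} P. Eberlein, Isometry groups of simply connected manifolds of nonpositive curvature II, Acta Math. 149 (1982), 41--69.
\bibitem[FW]{FW} B. Farb, S. Weinberger, Isometries, rigidity and universal covers, Ann. of Math. 168 (2008), 915--940.
\bibitem[F]{F} B. Fiedler, Real chaos and complex time, arXiv:2310.08136.
\bibitem[G]{G} D. Gabai, Convergence groups are Fuchsian groups, Ann. of Math. 136 (1992), 447--510.
\bibitem[Gr]{Gr} M. Gromov, On the entropy of holomorphic maps, Enseign. Math. 49 (2003), 217--235.
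\bibitem[GS]{GS} V. Guillemin, M. Stenzel, Grauert tubes and the homogeneous Monge--Amp\`ere equation, J. Differential Geom. 34 (1991), 561--570.
\bibitem[HK]{HK} B. Hall, W. Kirwin, Adapted complex structures and the geodesic flow, Math. Ann. 350 (2011), 455--474.
\bibitem[HJ]{HJ} J. Hempel, W. Jaco, Fundamental groups of 3-manifolds which are extensions, Ann. of Math. 95 (1972), 86--98.
\bibitem[K]{K} A. Katok, Entropy and closed geodesics, Ergodic Theory Dynam. Systems 2 (1982), 339--365.
\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, Foundations of differential geometry I, Interscience, 1963.
\bibitem[L1]{L1} L. Lempert, Complex structures on the tangent bundle of Riemannian manifolds, in: Complex analysis and geometry, Plenum, 1993, 235--251.
\bibitem[L2]{L2} L. Lempert, Adapted complex and involutive structures, arXiv:1901.03388.
\bibitem[LSz1]{LSz1} L. Lempert, R. Sz\H{o}ke, Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds, Math. Ann. 290 (1991), 689--712.
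\bibitem[LSz2]{LSz2} L. Lempert, R. Sz\H{o}ke, A new look at adapted complex structures, Bull. London Math. Soc. 44 (2012), 367--374.
\bibitem[M]{M} A. Manning, Topological entropy for geodesic flows, Ann. of Math. 110 (1979), 567--573.
\bibitem[OS]{OS} R. Osserman, P. Sarnak, A new curvature invariant and entropy of geodesic flows, Invent. Math. 77 (1984), 455--462.
\bibitem[P]{P} G. Paternain, On the topology of manifolds with completely integrable geodesic flows, Ergodic Theory Dynam. Systems 12 (1992), 109--121.
\bibitem[Sc]{Sc} P. Scott, The geometries of 3-manifolds, Bull. London Math. Soc. 15 (1983), 401--487.
\bibitem[So]{So} K. Song, Revised Demailly's affineness criterion and algebraization of entire Grauert tubes, arXiv:2605.05582.
\bibitem[Sz1]{Sz1} R. Sz\H{o}ke, Complex structures on tangent bundles of Riemannian manifolds, Math. Ann. 291 (1991), 409--428.
\bibitem[Sz2]{Sz2} R. Sz\H{o}ke, Involutive structures on the tangent bundle of symmetric spaces, Math. Ann. 319 (2001), 319--348.
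\bibitem[W]{W} H. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968), 167--178.
\bibitem[Y]{Y} Y. Yomdin, Volume growth and entropy, Israel J. Math. 57 (1987), 285--300.
\bibitem[Z]{Z} D. Zaffran, Holomorphic functions on bundles over annuli, Math. Ann. 341 (2008), 717--733.
\end{thebibliography}
\end{document}
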